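\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumptions}{Hypothesis}[section]
\def\cH{\mathcal H}
\def\cV{\mathcal V}
\def\vp{\varphi}
\def\ve{\varepsilon}

\title{A short proof of Carleman estimates for singular parabolic equations with interior degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self--contained proof of the Carleman estimate of Fragnelli and Mugnai for parabolic operators whose non smooth coefficients are degenerate and singular at an interior point. It rests on a Rellich identity and on the Heisenberg inequality. All types of degeneracy are treated at once, the constants are explicit, and the technical conditions previously imposed on the diffusion coefficient are not needed.
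\end{abstract}

\noindent AMS Subject Classification: 35K65, 35K67, 35A23, 93B07

\section{Introduction}

Since the work of Fursikov and Imanuvilov \cite{fi}, global Carleman estimates have been a basic tool in the control of parabolic equations, and much effort has gone into extending them beyond the uniformly parabolic case. Here we are concerned with the operator
\begin{equation}\label{op}
v_t+(a(x)v_x)_x+\frac{\lambda}{b(x)}v,\qquad (t,x)\in Q_T:=(0,T)\times(0,1),
\end{equation}
under Dirichlet conditions, where $a,b\in W^{1,1}(0,1)$ vanish at a point $x_0\in(0,1)$. The model case is $a=|x-x_0|^{K_1}$, $b=|x-x_0|^{K_2}$.

A degeneracy at the boundary was studied in \cite{acf,cmv}, inverse--square potentials in \cite{e,vz}, and the two phenomena together in \cite{fs,v1}. Fragnelli and Mugnai treated an interior degeneracy, first for $a$ of class $C^1$ away from $x_0$ \cite{fm} and then for non smooth $a$ \cite{fm1}. In \cite[Theorem 3.1]{fm2} they obtained the Carleman estimate for the full operator \eqref{op}, and this is the result we reprove. One hypothesis of \cite{fm1,fm2} was later corrected in \cite{fmc}. Our comparisons refer to the arXiv versions of \cite{fm,fm1,fm2}, and we use no result from them.

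The proof in \cite{fm2} expands the scalar product of the two parts of the conjugated operator term by term, and takes the main lower bound from \cite{fm,fm1}. That bound has two delicate points. First, the second time derivative of the weight produces a zero order term which does not vanish at $x_0$. It is controlled by interpolation and by a Hardy--Poincar\'e inequality with weight $(a|x-x_0|^4)^{1/3}$, at the price of a monotonicity assumption when $K_1>4/3$. Second, the integrations by parts have to be justified at $x_0$. This occupies the appendix of \cite{fm1} and requires two more assumptions when $K_1>3/2$. For a recent way around this second kind of difficulty, by approximation with uniformly parabolic problems, see \cite{gyz}.

Both points can be avoided. The zero order term is controlled by the Heisenberg inequality
\[
\tau\int_0^1u^2dx\le\int_0^1\Big(a(u')^2+\tau^2\frac{(x-x_0)^2}{a}u^2\Big)dx,
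\]
which takes one line to prove, asks nothing of $a'$, and has on its right exactly the quantity that the Carleman method makes positive. As for $x_0$, we collect all zero order coefficients in one potential, write a single pointwise Rellich identity, and apply the assumptions on $a'$ and $b'$ \emph{before} integrating. No integral containing $a'$ or $b'$ is ever formed, and only one limit at $x_0$ has to be taken.

The framework is the classical one. The splitting of the conjugated operator comes from \cite{fi}, and the weight from \cite{acf,cmv,fm}. Writing the symmetric part with a single potential is customary in the commutator approach, see \cite{ph}, and the dilation multiplier goes back to Rellich \cite{r}. That this multiplier reproduces a singular potential, which Hardy's inequality then absorbs, is known for pure powers, see \cite{v1,vz} and also \cite{vl}. The proof of the Heisenberg inequality is the textbook one (see \cite{fos}); the same integration by parts gives a Poincar\'e inequality for $a(x)=x$ in \cite[Lemma 2.8]{yz}. Our contribution is to use these tools to remove the two steps described above, together with their hypotheses. We do not revisit the controllability results of \cite{fm2}.

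Section \ref{sec2} contains the assumptions and three elementary lemmas. The Carleman estimate is stated and proved in Section \ref{sec3}. Section \ref{sec4}, which is not needed for the proof, shows that the restriction $K_1<2$ cannot be dropped.

Throughout, we write
\[
y:=x-x_0,\qquad q:=\frac{y^2}{a},
\]
and a dot denotes the derivative of a function of $t$.

\section{Assumptions and preliminary results}\label{sec2}

Weak and strong degeneracies need not be distinguished, so one condition on $a$ is enough.

\begin{Assumptions}\label{H1}
The functions $a,b\in W^{1,1}(0,1)$ vanish at $x_0\in(0,1)$ and are positive on $[0,1]\setminus\{x_0\}$. Moreover, $ya'\le K_1a$ a.e., for some $K_1\in(0,2)$.
\end{Assumptions}

As in \cite{fm2}, we work in the spaces
\[
\begin{aligned}
\cH&:=\big\{u\in W^{1,1}_0(0,1):\ \sqrt a\,u',\ u/\sqrt b\in L^2(0,1)\big\},\\
H^2_{a,b}&:=\big\{u\in\cH:\ au'\in H^1(0,1),\ (au')'+\lambda u/b\in L^2(0,1)\big\},\\
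\cV&:=L^2(0,T;H^2_{a,b})\cap H^1(0,T;\cH),
\end{aligned}
\]
where $\|u\|_\cH^2=\int_0^1(a(u')^2+u^2+u^2/b)\,dx$. We call $C^*\in(0,+\infty]$ the best constant in
\[
\int_0^1\frac{u^2}{b}dx\le C^*\int_0^1a(u')^2dx,\qquad u\in\cH.
\]

\begin{Assumptions}\label{H2}
One of the following holds:
\begin{enumerate}
\item[(i)] $0<\lambda<1/C^*$, and $yb'\le K_2b$ a.e., with $K_1+K_2\le2$;
\item[(ii)] $\lambda\le0$, and $yb'\ge0$ a.e.
\end{enumerate}
\end{Assumptions}

\begin{Remark}
These conditions follow from \cite[Hypothesis 3.1]{fm2} in each of the four cases (WWD), (WSD), (SWD), (SSD) considered there. The bound $K_1<2$ is automatic in (i). In (ii) it is the restriction made in \cite[Remark 1]{fm2}, and it is necessary, see Section \ref{sec4}. No Hardy inequality has to be proved for our purposes: in (i) the finiteness of $C^*$ is part of the assumption on $\lambda$, and in (ii) $C^*$ plays no role.
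\end{Remark}

Put
\[
\kappa:=2-K_1,\qquad \lambda^+:=\max\{\lambda,0\},\qquad
\delta:=\begin{cases}\kappa(1-\lambda C^*)&\text{in case (i)},\\ \kappa&\text{in case (ii)}.\end{cases}
\]
Then $0<\delta\le\kappa$, and in both cases
\begin{gather}
2a-ya'\ge\kappa a,\qquad \lambda yb'\le\kappa\lambda^+b\qquad\text{a.e.},\label{point}\\
\kappa\int_0^1\Big(a(u')^2-\lambda^+\frac{u^2}{b}\Big)dx\ge\delta\int_0^1a(u')^2dx\qquad\text{for all }u\in\cH.\label{coer}
\end{gather}

The first lemma is a form of \cite[Lemma 2.1]{fm}.

\begin{Lemma}\label{Lq}
Under Hypothesis \ref{H1}, $yq'\ge\kappa q$ a.e., $q\in L^\infty(0,1)$ and $y/a\in L^1(0,1)$.
\end{Lemma}
\begin{proof}
We have $yq'=(2-ya'/a)q\ge\kappa q$. Thus $|y|^{-\kappa}q$ is non increasing on $[0,x_0)$ and non decreasing on $(x_0,1]$. Hence $q\le C|y|^\kappa$ and $|y|/a\le C|y|^{\kappa-1}$.
\end{proof}

The second lemma lets us integrate across $x_0$. It exploits the non integrability of $1/|y|$, as do the characterizations of the domains in \cite[Section 2]{fm}.

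\begin{Lemma}\label{Lcross}
Let $F,f\in L^1(0,1)$, with $F$ locally absolutely continuous on $[0,1]\setminus\{x_0\}$. If $f\le(yF)'$ a.e., then $\int_0^1f\,dx\le[yF]_{x=0}^{x=1}$.
\end{Lemma}
\begin{proof}
For small $\ve>0$,
\[
\int_{\{|y|>\ve\}}f\,dx\le[yF]_{x=0}^{x=1}-\ve\big(F(x_0+\ve)+F(x_0-\ve)\big).
\]
Since $F$ is integrable and $1/\ve$ is not, the last term tends to $0$ along some sequence $\ve_n\to0$.
\end{proof}

The third lemma is the Heisenberg inequality.

\begin{Lemma}\label{LH}
For all $u\in\cH$ and $\tau>0$,
\[
\tau\int_0^1u^2dx\le\int_0^1\big(a(u')^2+\tau^2qu^2\big)dx.
\]
\end{Lemma}
\begin{proof}
Since $yu^2\in W^{1,1}_0(0,1)$, the left hand side equals $-2\tau\int_0^1yuu'dx$, and $2\tau|yuu'|\le a(u')^2+\tau^2qu^2$.
\end{proof}

\section{The Carleman estimate for the singular/degenerate problem}\label{sec3}

Consider the problem
\begin{equation}\label{P}
\begin{cases}
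v_t+(av_x)_x+\dfrac{\lambda}{b}v=h,&(t,x)\in Q_T,\\
v(t,0)=v(t,1)=0,&t\in(0,T),
\end{cases}
\end{equation}
with $h\in L^2(Q_T)$. The weight is that of \cite{fm2}, namely $\vp(t,x):=c_1\Theta(t)p(x)$, where
\[
\Theta(t):=\frac1{[t(T-t)]^4},\qquad p(x):=\int_{x_0}^x\frac{\xi-x_0}{a(\xi)}d\xi-c_2 .
\]
Here $c_1>0$ is arbitrary and $c_2$ is any number such that $\max p<0$. By Lemma \ref{Lq}, $p\in W^{1,1}(0,1)$; moreover $|p|\le c_2$.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}, and set
\[
s_0:=\frac{T^7+3c_2T^6}{c_1\delta},\qquad C_0:=\frac{8}{\delta\min\{c_1,c_1^3\}}.
\]
If $v\in\cV$ solves \eqref{P} and $s\ge s_0$, then
\begin{equation}\label{car}
\begin{aligned}
&\int_{Q_T}\Big(s\Theta av_x^2+s^2\Theta^2v^2+s^3\Theta^3\frac{(x-x_0)^2}{a}v^2\Big)e^{2s\vp}dxdt\\
&\qquad\le C_0\left(\int_{Q_T}h^2e^{2s\vp}dxdt+sc_1\int_0^T\Big[a\Theta e^{2s\vp}(x-x_0)v_x^2\Big]_{x=0}^{x=1}dt\right).
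\end{aligned}
\end{equation}
\end{Theorem}

\begin{Remark}
Discarding the term $s^2\Theta^2v^2$, one gets \cite[Theorem 3.1]{fm2}, with the same weight and the same class of solutions, but without the extra assumptions made there for $K_1>4/3$ and $K_1>3/2$.
\end{Remark}

To begin the proof, fix $s\ge s_0$ and let
\[
\tau(t):=sc_1\Theta(t),\qquad w:=e^{s\vp}v=e^{\tau p}v.
\]
With $g:=t(T-t)$ we have $g\le T^2/4$ and $|\dot g|\le T$, so that
\[
|\dot\Theta|=4g^3|\dot g|\,\Theta^2\le\tfrac1{16}T^7\Theta^2,\qquad
|\ddot\Theta|=(20g^2\dot g^2+8g^3)\Theta^2\le\tfrac{11}8T^6\Theta^2.
\]
The choice of $s_0$ therefore gives
\begin{equation}\label{tau}
|\dot\tau|\le\frac\delta8\tau^2,\qquad c_2|\ddot\tau|\le\frac\delta2\tau^2.
\end{equation}

Next we record the regularity of $w$. Since $ap'=y$,
\[
w_t=e^{\tau p}(v_t+\dot\tau pv),\qquad aw_x=e^{\tau p}(av_x+\tau yv).
\]
Now $p\in W^{1,1}(0,1)$, the function $\sqrt a\,|p'|=\sqrt q$ is bounded, and $\tau^ke^{\tau p}\to0$ uniformly in $x$ as $t\to0,T$, for every $k$. Hence $v\in\cV$ implies:
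\begin{enumerate}
\item[(R1)] for a.e.\ $t$, $w$ and $w_t$ belong to $\cH$, and $aw_x\in W^{1,1}(0,1)$;
\item[(R2)] $w$, $\sqrt a\,w_x$ and $w/\sqrt b$ belong to $H^1_0(0,T;L^2(0,1))$, and so do their products with $\dot\tau$ or with any power of $\tau$.
\end{enumerate}

From $e^{\tau p}av_x=aw_x-\tau yw$ we get
\[
e^{\tau p}(av_x)_x=\Big(\partial_x-\tau\frac ya\Big)(aw_x-\tau yw)=(aw_x)_x-\tau(2yw_x+w)+\tau^2qw.
\]
Thus \eqref{P} reads $L^+w+L^-w=he^{s\vp}$, where
\[
L^+w:=(aw_x)_x+Vw,\qquad L^-w:=w_t-\tau(2yw_x+w),\qquad V:=\frac\lambda b+\tau^2q-\dot\tau p.
\]
As $|yw_x|=\sqrt q\,\sqrt a\,|w_x|$, both summands of $L^-w$ are in $L^2(Q_T)$. Then $L^+w\in L^2(Q_T)$ too, and
\begin{equation}\label{prod}
\int_{Q_T}(L^+w)(L^-w)\,dxdt\le\frac14\int_{Q_T}h^2e^{2s\vp}dxdt.
\end{equation}
We shall bound the left hand side from below in terms of
\[
N(t):=\int_0^1\big(aw_x^2+\tau^2qw^2\big)dx,\qquad B(t):=\big[yaw_x^2\big]_{x=0}^{x=1}\ge0,
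\]
with one lemma for each summand of $L^-w$.

\begin{Lemma}\label{Lt}
We have
\[
\int_{Q_T}(L^+w)w_t\,dxdt=\int_{Q_T}\Big(\frac12\ddot\tau p-\tau\dot\tau q\Big)w^2dxdt.
\]
\end{Lemma}
\begin{proof}
By (R2), $E(t):=\int_0^1(aw_x^2-Vw^2)\,dx$ is absolutely continuous on $[0,T]$ and vanishes at both ends. By (R1), for a.e.\ $t$,\footnote{If $1/a\notin L^1(0,1)$, the space $\cH$ may fail to be complete. Both sides of this formula are continuous in $w_t$ for the norm of $\cH$, so nothing changes if the time derivative is allowed to lie in the completion.}
\[
\int_0^1aw_xw_{tx}\,dx=-\int_0^1(aw_x)_xw_t\,dx.
\]
Hence $\dot E=-2\int_0^1(L^+w)w_t\,dx-\int_0^1V_tw^2dx$, where $V_t=2\tau\dot\tau q-\ddot\tau p$. Integrate over $(0,T)$.
\end{proof}

\begin{Lemma}\label{Lx}
For a.e.\ $t\in(0,T)$,
\[
-\int_0^1(L^+w)(2yw_x+w)\,dx\ge\delta N-B-\dot\tau\int_0^1qw^2dx.
\]
\end{Lemma}
\begin{proof}
Fix $t$ such that (R1) holds and $L^+w\in L^2(0,1)$. The function
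\[
F:=aw_x^2+Vw^2=\frac{(aw_x)^2}{a}+Vw^2
\]
is integrable, and locally absolutely continuous away from $x_0$. Almost everywhere,
\[
F_x=2(L^+w)w_x-a'w_x^2+V_xw^2,\qquad F=(L^+w)w-(aw_xw)_x+2aw_x^2,
\]
which gives the Rellich identity
\begin{equation}\label{rel}
(yF)_x=(L^+w)(2yw_x+w)-(aw_xw)_x+(2a-ya')w_x^2+yV_xw^2.
\end{equation}
By \eqref{point} and Lemma \ref{Lq}, we have $2a-ya'\ge\kappa a$ and
\[
yV_x=-\frac{\lambda yb'}{b^2}+\tau^2yq'-\dot\tau q\ge\kappa\Big(\tau^2q-\frac{\lambda^+}b\Big)-\dot\tau q.
\]
Therefore
\[
(yF)_x\ge(L^+w)(2yw_x+w)-(aw_xw)_x+\kappa\Big(aw_x^2-\lambda^+\frac{w^2}b+\tau^2qw^2\Big)-\dot\tau qw^2.
\]
Every term on the right is integrable on $(0,1)$, so Lemma \ref{Lcross} applies. Since $w$ vanishes at $x=0,1$, we have $[yF]_{x=0}^{x=1}=B$. The second term integrates to $0$, because $aw_xw\in W^{1,1}_0(0,1)$. The integral of the third is at least $\delta N$, by \eqref{coer} and $\kappa\ge\delta$.
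\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply the inequality of Lemma \ref{Lx} by $\tau$, integrate in time, and add the identity of Lemma \ref{Lt}. In view of \eqref{prod},
\[
\delta\int_0^T\tau N\,dt\le\frac14\int_{Q_T}h^2e^{2s\vp}dxdt+\int_0^T\tau B\,dt+\int_{Q_T}\Big(2\tau\dot\tau q-\frac12\ddot\tau p\Big)w^2dxdt.
\]
By Lemma \ref{LH} and the definition of $N$,
\begin{equation}\label{zero}
\int_0^1(\tau^2+\tau^3q)w^2dx\le2\tau N.
\end{equation}
By \eqref{tau}, $|2\tau\dot\tau q-\frac12\ddot\tau p|\le\frac\delta4(\tau^2+\tau^3q)$. So the last integral over $Q_T$ is at most $\frac\delta2\int_0^T\tau N\,dt$, which is finite by (R2). Hence
\begin{equation}\label{fin}
\frac\delta2\int_0^T\tau N\,dt\le\frac14\int_{Q_T}h^2e^{2s\vp}dxdt+\int_0^T\tau B\,dt.
\end{equation}
It remains to return to $v$. We have $ae^{2s\vp}v_x^2=a(w_x-\tau yw/a)^2\le2(aw_x^2+\tau^2qw^2)$, and $w_x=e^{s\vp}v_x$ at $x=0,1$. With \eqref{zero} and \eqref{fin}, this yields
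\[
\begin{aligned}
&\int_{Q_T}\big(\tau av_x^2+\tau^2v^2+\tau^3qv^2\big)e^{2s\vp}dxdt\le4\int_0^T\tau N\,dt\\
&\qquad\le\frac2\delta\int_{Q_T}h^2e^{2s\vp}dxdt+\frac8\delta\int_0^T\tau\Big[yae^{2s\vp}v_x^2\Big]_{x=0}^{x=1}dt.
\end{aligned}
\]
Since $\tau=sc_1\Theta$, \eqref{car} follows.
\end{proof}

\begin{Remark}
For $\lambda>0$, the singular term is absorbed in \cite[Lemma 3.3]{fm2} by rescaling $s$. That term and the gradient term which has to absorb it are both linear in $s$, so a rescaling does not change their ratio. Lemma \ref{Lx} supplies the missing comparison: $K_2\le2-K_1$ lets one factor $\kappa$ out of both terms, and then $\lambda C^*<1$ suffices.
\end{Remark}

\section{Necessity of the restriction $K_1<2$}\label{sec4}

For $\lambda<0$, the bound $K_1<2$ is stated in \cite[Remark 1]{fm2} but not repeated in \cite[Hypothesis 3.1]{fm2}. The following example, a standard quasimode construction, shows that it must be understood there.

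\begin{Proposition}
Let $x_0=1/2$, $\lambda=-1$, $a=\max\{|y|^{3/2},2y^2\}$ and $b=|y|^{1/2}$. Then there are no constants $C_0$ and $s_0$ for which \eqref{car} holds for all $v\in\cV$ and $s\ge s_0$, even without the term $s^2\Theta^2v^2$.
\end{Proposition}

Here $a$ is Lipschitz, $ya'\le2a$, and $a/|y|^{3/2}\ge1$ is non decreasing in $|y|$. So these coefficients meet the conditions listed in \cite[Hypothesis 3.1]{fm2}, with $K_2=1/2$, $\theta=3/2$ and any $K_1\ge2$.

\begin{proof}
Below, $s$ is large and $C$ does not depend on $s$. On $J:=(3/4,1)$ we have $a=2y^2$ and $p=\frac12\log y+\text{const}$. Put
\[
\sigma:=\tfrac12\tau(T/2),\qquad\zeta:=(-1+i)\sigma,\qquad z:=y^\zeta e^{-2\zeta^2t}.
\]
Then $|\zeta|\le Cs$, $|z|=y^{-\sigma}$ and $z_t+(az_x)_x=2\zeta z$ for $x\in J$. Take non zero $\chi\in C_c^\infty(J)$ and $\eta\in C_c^\infty(-1,1)$, and let
\[
v:=\chi(x)\,\eta\big(s(t-T/2)\big)\,z.
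\]
This function is supported in $R:=\{|t-T/2|<1/s\}\times J$, and it solves \eqref{P} with $|h|\le Cs|z|$ on $R$ and $h=0$ elsewhere.

On $R$ we have $|\tau-2\sigma|\le C$, while $m:=e^{2\sigma p}y^{-\sigma}$ depends only on $s$. Hence $m/C\le e^{s\vp}|z|\le Cm$ on $R$. Apply \eqref{car} to the real and imaginary parts of $v$, which belong to $\cV$, and add. There are no boundary terms, and we obtain $s^3\cdot s^{-1}m^2\le Cs^2\cdot s^{-1}m^2$, which is false for large $s$.
\end{proof}

\end{document}
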